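\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Zs}{\mathcal{Z}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Counting the daughter universes\\ of a charged Nariai black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A charged Nariai black hole decays into a necklace of de~Sitter regions (`beads') and black holes. Bousso argued qualitatively that the necklace is infinite above a critical charge. I compute the fluctuations that seed the beads in the spherically symmetric one-loop model with $N$ matter fields, at leading order in $1/N$ and to all orders in $NG\Lambda$. In this limit I prove that infinite necklaces occur if and only if the charge is supercritical. The beads then accumulate on a Cantor set, whose Hausdorff dimension is found in closed form. At the critical charge the number of beads is finite with probability one, but its mean is infinite.
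\end{abstract}

\section{Introduction}

\subsection{Why count daughter universes?}

Black holes of maximal mass nucleate spontaneously in de~Sitter space~\cite{GP,MR}. The resulting Nariai geometry has spatial sections $S^1\times S^2$, and it is unstable. Two-spheres that are slightly too large expand into new de~Sitter regions, while those that are slightly too small collapse. Bousso observed that several regions of each kind can form around the $S^1$, so that future infinity breaks into pieces~\cite{B98}.

In Ref.~\cite{B99} he added magnetic charge. Above $Q_{\rm C}^2\approx 3/(16\Lambda)$ the black holes do not evaporate, but relax back towards the Nariai size. He argued that fresh fluctuations then keep inserting beads into the necklace. A single nucleation event would thus produce infinitely many universes and a fractal Penrose diagram.

This is the strongest form of the claim that de~Sitter space proliferates, since it needs no second tunneling event. However, the calculation behind it follows one Fourier mode of unspecified amplitude, and one mode makes finitely many beads. The passage to infinitely many was a qualitative argument. It does not say whether the insertions can die out, or how fast beads are made, or what the fractal is. Nor does it exclude infinite necklaces at smaller charge once all modes are present. My aim is to answer these questions.

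\subsection{Earlier work}

The relaxation of supercritical black holes, and the growth of a necklace from a single mode, were confirmed numerically in Ref.~\cite{NB}. The near-Nariai region is now often described by Jackiw--Teitelboim (JT) gravity~\cite{MTY}, where necklaces with a prescribed number of beads have been used as backgrounds~\cite{multi}. The critical charge also appears in the Euclidean path integral, as the point where three modes change sign~\cite{phase}. Shi, Turiaci and Wu have re-examined the nucleation and evaporation of neutral black holes in smooth quantum states, and list charged proliferation among the problems that remain~\cite{STW}. Light charged particles would discharge the black holes~\cite{Easson}. As in Ref.~\cite{B99}, I assume that there are none.

Two other lines of work are close to what follows. The first is eternal inflation, where fractal dimensions are obtained from the growth of the mean inflating volume~\cite{eternal}, also in two dimensions~\cite{Liouville}. The dimension found below is the one that this reasoning suggests for a field on top of a hill.

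The second is the theory of level sets. It is classical that rough Gaussian processes of index $c<1$ have level sets of dimension $1-c$ with positive probability~\cite{Kahane}. I use the same second moment method, with an extra step that gives probability one near every zero. The borderline index $c=1$ needs a different argument. It has a deterministic analogue in the Takagi function, for which almost all level sets are finite although their average size is infinite~\cite{Takagi}. From that work I borrow the idea of treating the slope as a random walk. I have not found the Gaussian statement in the literature.

\subsection{Outline and summary}

Sec.~\ref{sec-model} reviews the one-loop model. Perturbations of the two-sphere area grow like $e^{cv}$, where $v$ counts e-folds of the $S^1$. The exponent $c$ passes through $1$ at the critical charge. Sec.~\ref{sec-prelim} explains informally why this should matter.

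In Sec.~\ref{sec-fluct} the perturbations are quantized. The coefficient of the growing mode is a Gaussian random function $\Phi(x)$ on the $S^1$, with power spectrum proportional to $\Gamma(n-c)/\Gamma(n+1+c)$. As in Refs.~\cite{B98,B99}, the arcs on which $\Phi>0$ are the beads, and those on which $\Phi<0$ are the black holes. They are counted in Sec.~\ref{sec-count}, with the following result.
\begin{enumerate}
\item For $Q<Q_{\rm C}$ the number of beads is finite, and so is its mean.
\item For $Q=Q_{\rm C}$ the number of beads is finite with probability one, but its mean is infinite.
\item For $Q>Q_{\rm C}$ the production of beads never dies out. With probability one, between any bead and any black hole there are infinitely many of both. They accumulate on a Cantor set of Hausdorff dimension $d=1-c$.
\end{enumerate}
If $\mathcal S$ is the entropy of one Nariai horizon, then to first order in $N/\mathcal S$
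\begin{equation}
d=\frac{N}{18\,\mathcal S}\left(\frac{1}{\sqrt{1-4\Lambda Q^2}}-2\right).
\label{eq-dweak}
\end{equation}
I also show that, at large $N$, the nonlinear one-loop equations produce at least as many beads. All results refer to the leading order in $1/N$. What they leave open is discussed in Sec.~\ref{sec-disc}.

\section{Charged Nariai black holes at one loop}
\label{sec-model}

\subsection{Model}

Write the four-dimensional metric as $ds^2=g_{ab}dx^adx^b+X\,d\Omega^2$, so that $X=r^2$. Einstein--Maxwell theory with magnetic charge $Q\ge0$, together with the anomaly of $N$ two-dimensional massless scalars, has the action
\begin{equation}
S=\frac1{4G}\int d^2x\sqrt{-g}\left[(X+\kappa Z)R+K(X)(\nabla X)^2-U(X)-\frac\kappa2(\nabla Z)^2\right],
\label{eq-action}
\end{equation}
\begin{equation}
K=\frac1{2X},\qquad U=2\Lambda X+\frac{2Q^2}{X}-2,\qquad \kappa=\frac{NG}{12\pi}.
\label{eq-KU}
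\end{equation}
Eliminating the auxiliary field $Z$ gives the Polyakov term $-\frac{N}{96\pi}\int R\,\Box^{-1}R$. This is the model of Ref.~\cite{NB}, whose normalization corresponds to $\kappa=N/3$. Refs.~\cite{BH,B99} include a further term proportional to $R\ln r$. It can be absorbed by redefining $X$, $K$ and $U$, so I keep these functions general where possible.

The large $N$ limit is $G\to0$ at fixed $\kappa$, $\Lambda$ and $Q$. Since $G$ appears only in front of the action, fluctuations are Gaussian at leading order. No expansion in $\kappa\Lambda$ is needed.

The equations for $Z$ and $X$, and the trace of the metric equation, are
\begin{equation}
\Box Z=-R,\qquad R=2K\Box X+K'(\nabla X)^2+U',\qquad \Box X=\kappa R-U .
\label{eq-eom}
\end{equation}
Eliminating $R$ gives
\begin{equation}
(1-2\kappa K)\,\Box X-\kappa K'(\nabla X)^2=\kappa U'-U .
\label{eq-X}
\end{equation}

\subsection{Background and growth exponent}

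The Nariai solution has constant $X=X_0$ and
\begin{equation}
g_{ab}dx^adx^b=\frac{-dt^2+dx^2}{A\cos^2t},\qquad U(X_0)=\kappa U'(X_0),\qquad A=\tfrac12U'(X_0),
\end{equation}
where $x$ has period $2\pi$. Linearizing Eq.~(\ref{eq-X}) gives $(\Box+aA)\,\delta X=0$, with
\begin{equation}
a=2\,\frac{1-\kappa U''/U'}{1-2\kappa K}=2-\frac{2\kappa b}{1-2\kappa K},\qquad b\equiv\frac{U''}{U'}-2K,
\label{eq-a}
\end{equation}
all evaluated at $X_0$. At late times $\delta X\propto(\cos t)^{-c}\propto e^{cv}$, where $\cosh v=1/\cos t$ and
\begin{equation}
c=\tfrac12\left(\sqrt{1+4a}-1\right).
\label{eq-c}
\end{equation}
This exponent is called $c_+$ in Ref.~\cite{B99}. I assume $1-2\kappa K>0$ and $0<c<2$. Then $c<1$ if and only if $b>0$.

For the functions (\ref{eq-KU}) it is convenient to use the parameter $q=Q^2/X_0^2$:
\begin{equation}
A=\Lambda-q,\qquad X_0=\frac{1+\kappa(\Lambda-q)}{\Lambda+q},\qquad
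a=2-\frac{2\kappa}{X_0-\kappa}\,\frac{3q-\Lambda}{\Lambda-q}.
\label{eq-a4}
\end{equation}
The Nariai branch runs from $q=0$ to the ultracold point, where $a=0$. The assumptions above hold along the whole branch if $\kappa\Lambda<1/3$. The charge increases along it, because
\[
\frac{d\ln Q}{dq}=\frac{A}{2q(\Lambda+q)}\left(1-\kappa\frac{U''}{U'}\right)
\]
has the sign of $a$. Thus $c<1$ precisely when $q>\Lambda/3$, that is, when $Q$ exceeds the critical value given by
\begin{equation}
Q_{\rm C}^2=\frac{3}{16\Lambda}\left(1+\frac{2\kappa\Lambda}{3}\right)^2 .
\end{equation}
To first order in $\kappa$ one has $1-c=2\kappa b/3$. With $\mathcal S=\pi X_0/G$ this is the right hand side of Eq.~(\ref{eq-dweak}). Near the ultracold point that expansion fails, and Eq.~(\ref{eq-a4}) shows that $1-c\to1$.

\section{Preliminary estimates}
\label{sec-prelim}

This section is heuristic. It provides a check and some intuition, and the proofs do not use it.

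\subsection{Thermodynamics}

The two horizons of a static black hole have the same value of the mass function $r+Q^2/r-\Lambda r^3/3$. Hence $\int U\,dX/r$ vanishes between them. Near the Nariai point $U/r\propto\delta X+\frac12b\,\delta X^2$, so the horizons lie at $\delta X=\pm y-by^2/6$ for some small $y$. Their total entropy differs from the Nariai value by $-\pi by^2/(3G)$.

For supercritical charge the Nariai solution is therefore a local maximum of the entropy. The Boltzmann weight suggests that $y$ fluctuates indefinitely, with
\begin{equation}
\langle y^2\rangle=\frac{3G}{2\pi b}.
\label{eq-thermo}
\end{equation}
Midway between the horizons, $y$ is the change of $X$ per Hubble length.

\subsection{Insertion of beads}

Consider a point where $\delta X$ changes sign. The perturbation grows like $e^{cv}$, but it is stretched like $e^{v}$. Its gradient therefore scales as $e^{(c-1)v}$. In each e-fold new modes leave the horizon and kick the gradient by a fixed typical amount. If the kick reverses its sign, one zero turns into three, and a bead is inserted.

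For $c>1$ the gradient should outrun the kicks. For $c<1$ it is damped, and reversals should continue. For $c=1$ it performs a random walk, which returns to zero again and again. One might conclude that the critical necklace is infinite too. This is true of the mean, but false with probability one. The question thus cannot be settled by iterating a single insertion, or by computing averages.

\section{Including fluctuations}
\label{sec-fluct}

\subsection{Quadratic action}

In conformal gauge, $g_{ab}dx^adx^b=e^{2\rho}(-dt^2+dx^2)$, set
\[
Z=2\rho+\eta,\qquad \chi=\rho+\frac{X}{2\kappa}.
\]
Redefinitions of this kind are familiar from two-dimensional black holes~\cite{BC}. With $(\partial f)^2=-\dot f^2+f'^2$, the action becomes, up to total derivatives,
\begin{equation}
S=\frac1{4G}\int dt\,dx\left[2\kappa(\partial\chi)^2-\frac\kappa2(\partial\eta)^2-\frac{1-2\kappa K}{2\kappa}(\partial X)^2-e^{2\chi}\,e^{-X/\kappa}U\right].
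\end{equation}
In terms of $x^\pm=t\pm x$, the constraints are
\begin{equation}
2\kappa\left[(\partial_\pm\chi)^2-\partial_\pm^2\chi\right]-\frac{1-2\kappa K}{2\kappa}(\partial_\pm X)^2=\kappa\left[\partial_\pm^2\eta+\tfrac12(\partial_\pm\eta)^2\right].
\end{equation}

The background is a stationary point of $e^{-X/\kappa}U$. Hence $\delta X$ does not mix with $\delta\chi$ or $\delta\eta$ in the quadratic action. Because $X_0$ is constant, $\delta X$ is also gauge invariant at linear order, and it drops out of the linearized constraints. It can therefore be quantized on its own. Writing
\begin{equation}
\delta X=\sqrt\zeta\,\sigma,\qquad \zeta=\frac{4G\kappa}{1-2\kappa K(X_0)},
\label{eq-zeta}
\end{equation}
one finds a canonical scalar with positive kinetic energy:
\begin{equation}
S_2=\frac12\int dt\,dx\left[\dot\sigma^2-\sigma'^2+\frac{a}{\cos^2t}\,\sigma^2\right].
\end{equation}
Its field equation is the perturbation equation of Ref.~\cite{B99}. The action also fixes the amplitudes, which were left free there.

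\subsection{Late time spectrum}

Regularity on the instanton selects the usual Euclidean vacuum modes~\cite{CT}. For $n\ge2$ they are $u_n(t)e^{\pm inx}/\sqrt{2\pi}$, with
\begin{equation}
u_n=\mathcal N_n\,e^{-int}\,{}_2F_1(-c,1+c;1+n;z),\qquad z=\frac{1-i\tan t}{2}.
\end{equation}
Indeed, $\dot z=-2iz(1-z)$ turns the mode equation into the hypergeometric equation, and $z=0$ is the South pole, $t=-i\infty$. As $t\to\pi/2$, the two branches of ${}_2F_1$ have the leading terms
\begin{equation}
\frac{n!\,\Gamma(1+2c)}{\Gamma(1+c)\Gamma(n+1+c)}(-z)^{c}
\quad\text{and}\quad
\frac{n!\,\Gamma(-1-2c)}{\Gamma(-c)\Gamma(n-c)}(-z)^{-1-c},
\label{eq-branches}
\end{equation}
with $-z\simeq i/(2\cos t)$. Evaluating the norm $i(\bar u\dot u-u\dot{\bar u})=1$ on them, and using the reflection formula, gives
\begin{equation}
\mathcal N_n^2=\frac{\Gamma(n-c)\,\Gamma(n+1+c)}{2\,(n!)^2}.
\end{equation}
Integer values of $2c$ follow by continuity.

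Define, mode by mode,
\begin{equation}
\Phi(x)=\lim_{t\to\pi/2}(\cos t)^c\,\delta X(t,x).
\end{equation}
The Fourier coefficients of $\Phi$ commute with each other, so they have a joint probability distribution. In the Euclidean vacuum it is that of
\begin{equation}
\Phi(x)=f(x)+\sum_{n\ge2}\sqrt{2P_n}\,(\alpha_n\cos nx+\beta_n\sin nx),
\label{eq-Phi}
\end{equation}
where $\alpha_n,\beta_n$ are independent standard Gaussians. By Eq.~(\ref{eq-branches}),
\begin{equation}
P_n=\frac{\zeta}{4\pi}\left[\frac{\Gamma(1+2c)}{2^c\,\Gamma(1+c)}\right]^2\frac{\Gamma(n-c)}{\Gamma(n+1+c)}.
\label{eq-Pn}
\end{equation}
In particular, $n^{1+2c}P_n$ lies between two positive constants.

The function $f$ contains the modes $n=0,1$. The instanton does not define a state for all of these: Eq.~(\ref{eq-Pn}) would give $P_0<0$ for $c<1$, $P_1<0$ for $c>1$, and a divergence at $c=1$. This reflects its negative and zero modes~\cite{GP,phase}. I will therefore allow $f$ to be arbitrary.

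An isometry of the background reparametrizes $x$ smoothly and multiplies $\Phi$ by a positive function. It changes neither the number of beads nor the dimension of the zero set.

\subsection{Two checks}
\label{sec-checks}

Physically, the fluctuations of $X$ are driven by those of the radiation. For small $\kappa\Lambda$ the Einstein equations give $\nabla_+\nabla_+\delta X=-2G\,T_{++}$. For $N$ scalars at small null separation $\Delta$ one has $\langle T_{++}T_{++}\rangle=N/(8\pi^2\Delta^4)$, while a canonical scalar has $\langle\partial_+^2\sigma\,\partial_+^2\sigma\rangle=3/(2\pi\Delta^4)$. Consistency requires $\zeta=NG^2/(3\pi)$, in agreement with Eq.~(\ref{eq-zeta}).

Next, on the slice $\cos t=h$ a Hubble length has coordinate size $h$. Let $1-c$ be small and positive. The variance of the change of $\delta X$ over a Hubble length is then dominated by frozen modes. As $h\to0$ it tends to
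\begin{equation}
\lim_{h\to0}\,4h^{-2c}\sum_{n\ge2}P_n(1-\cos nh)\simeq\frac{\zeta}{4\pi(1-c)}\simeq\frac{3G}{2\pi b}.
\label{eq-var}
\end{equation}
This reproduces the thermodynamic estimate (\ref{eq-thermo}), including its coefficient.

\section{Counting beads}
\label{sec-count}

Let $\Zs$ be the set of zeros of $\Phi$. A \emph{bead} is a connected component of $\{\Phi>0\}$, and a \emph{black hole} is a component of $\{\Phi<0\}$.

\begin{theorem}
Let $\Phi$ be given by Eqs.~(\ref{eq-Phi}) and (\ref{eq-Pn}), with $f$ any smooth function.
\begin{enumerate}
\item[(i)] If $1<c<2$, then $\Zs$ is almost surely finite and the mean number of beads is finite. For $f=0$ this mean equals $\sqrt{2c/(c-1)}$.
\item[(ii)] If $c=1$, then $\Zs$ is almost surely finite and the mean number of beads is infinite.
\item[(iii)] If $0<c<1$, then almost surely every open arc $J$ that meets $\Zs$ contains infinitely many beads and black holes, and $\dim_H(\Zs\cap J)=1-c$. If $\Zs$ is not empty, it is a Cantor set, and the number of beads and black holes longer than $h$ is $h^{-(1-c)+o(1)}$ as $h\to0$.
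\end{enumerate}
In all cases $\Zs$ is non-empty with positive probability, and with probability one if $\int f\,dx=0$.
\end{theorem}

The almost sure statements do not depend on the choice of the vacuum state. The Fourier coefficients of $\Phi$ are position operators for the oscillators, so the Fock space is the $L^2$ space of the Gaussian measure. An event of measure zero thus has probability zero in every normalizable state.

\subsection{Long and short modes}

I will use three standard facts about centered Gaussian measures~\cite{Bog}. A shift of $\Phi$ by a function with Fourier coefficients $\hat f_n$, supported on $|n|\ge2$, preserves null sets if $\sum|\hat f_n|^2/P_{|n|}<\infty$ (Cameron--Martin). A norm that is at most $L$ with probability $3/4$ exceeds $y$ with probability at most $Ce^{-y^2/CL^2}$, with $C$ universal (Fernique). No translate of a ball has larger measure than the centered ball (Anderson). Below, $C$ denotes constants that may change from line to line, but do not depend on position or scale.

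\begin{lemma}
\label{lem-shift}
On a closed arc $J\neq S^1$, the laws of $\Phi$ for different smooth $f$ have the same null sets.
\end{lemma}

\begin{proof}
The functions $1,\cos x,\sin x$ are linearly independent outside $J$. So $f$ can be changed smoothly outside $J$ to make its modes $n=0,1$ vanish. The remaining coefficients decay faster than any power, and the Cameron--Martin condition holds.
\end{proof}

Two such arcs cover the circle, so it suffices to prove local almost sure statements for $f=0$. Taking $f$ constant and using Fubini's theorem gives a second simplification. If a local property holds almost surely for the level set $\{\Phi=y\}$ for almost every $y$, then it holds almost surely for $\Zs$. The last sentence of the theorem also follows: a function of zero mean has a zero, and the lemma transfers a positive probability to every $f$. From now on $f=0$ unless stated otherwise.

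For $j\ge1$ let $\psi_j$ be the part of $\Phi$ with $2^j\le n<2^{j+1}$. Let $\Phi_k=\psi_1+\dots+\psi_k$, and let $\F_k$ be the $\sigma$-algebra generated by these $k$ blocks. One may think of $k$ as time, and of $\F_k$ as the modes that have left the horizon. Divide the circle into $2^{k+3}$ equal arcs, nested as $k$ increases. These \emph{$k$-cells} have length $\frac\pi42^{-k}$. The one containing $x$ is $I_k(x)$.

The size of the $j$-th block near $x$ is measured by
\begin{equation}
Y_j(x)=\sup_{u\in\mathbb R}\frac{|g(u)|+|g'(u)|+|g''(u)|}{(1+|u|)^{1/2}},\qquad g(u)=2^{cj}\psi_j(x+2^{-j}u).
\end{equation}
Different $j$ are independent, and
\begin{equation}
Y_j(x')\le2Y_j(x)\qquad\text{if }|x-x'|\le2^{-j}.
\label{eq-compare}
\end{equation}

\begin{lemma}
\label{lem-Y}
(a) $\Pb(Y_j>y)\le Ce^{-y^2/C}$.
(b) For each $\lambda>0$, $\inf_j\Pb(Y_j\le\lambda)>0$.
(c) There is a non-random $L$ such that, almost surely, $\sup_x\sum_{j\le k}Y_j(x)\le Lk$ for all large $k$.
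\end{lemma}

\begin{proof}
The process $g$ is stationary, and the variance of each of its derivatives is bounded uniformly in $j$. Define $Y^*$ like $Y_j$, but with three derivatives and the weight $(1+|u|)^{-1/4}$. Sobolev's inequality on unit intervals gives $\E(Y^*)^8\le C\sum_{m\in\mathbb Z}(1+|m|)^{-2}$. Since $Y_j\le Y^*$, Fernique's bound gives (a).

A fixed ball in the norm $Y^*$ has probability at least $1/2$ for all $j$. By the Arzel\`a--Ascoli theorem it is covered by finitely many balls of radius $\lambda$ in the norm $Y$. Anderson's inequality now gives (b).

By (a) and independence, $\E\exp\sum_{j\le k}Y_j(x)\le C^k$. Apply Markov's inequality at the centers of all $k$-cells. Eq.~(\ref{eq-compare}) and the Borel--Cantelli lemma give (c).
\end{proof}

By (c), $|\psi_j|\le Lj2^{-cj}$ and $|\psi_j'|\le Lj2^{(1-c)j}$ for large $j$. So $\Phi_k\to\Phi$ uniformly. The limit is $C^1$ if $c>1$, and H\"older continuous with every exponent $\gamma<c$ if $c\le1$.

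\subsection{Subcritical charge}

A $C^1$ Gaussian process with bounded one-point densities $p_x$ almost surely has only simple zeros. Their mean number is given by Rice's formula, $\int p_x(0)\,\E(|\Phi'(x)|\mid\Phi(x)=0)\,dx$~\cite{AW}. Here $\Phi(x)$ and $\Phi'(x)$ are independent, so the integral is finite for every $f$. For $f=0$ there is one bead for every two zeros, and the mean number of beads is $(\sum n^2P_n/\sum P_n)^{1/2}$.

Both sums telescope. With $w_n=\Gamma(n-c)/\Gamma(n+1+c)$,
\[
2c\,w_n=\frac{\Gamma(n-c)}{\Gamma(n+c)}-\frac{\Gamma(n+1-c)}{\Gamma(n+1+c)},
\qquad\text{so}\qquad
\sum_{n\ge2}w_n=\frac{\Gamma(2-c)}{2c\,\Gamma(2+c)} .
\]
Moreover $(n^2-c^2)w_n$ is $w_n$ with $c$ replaced by $c-1$. Hence
\begin{equation}
\frac{\sum n^2P_n}{\sum P_n}=c^2+\frac{c(2-c)(1+c)}{c-1}=\frac{2c}{c-1}.
\end{equation}
This proves (i).

\subsection{Supercritical charge}

Let $0<c<1$ and $d=1-c$.

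\paragraph{Upper bound.}
Fix $\gamma<c$. For large $k$, a $k$-cell that meets $\Zs$ has $|\Phi|\le2^{-\gamma k}$ at its center. The mean number of centers with this property is at most $C2^{(1-\gamma)k}$. By Markov's inequality and the Borel--Cantelli lemma, the upper box dimension of $\Zs$ is almost surely at most $d$.

\paragraph{Every zero stays exposed to new fluctuations.}
Put $\theta=\min(c,1-c)$ and $V_k(x)=\sum_j2^{-\theta|j-k|}Y_j(x)$. If $\Phi(x)=0$ and $x'\in I_k(x)$, then
\[
|\Phi_k(x')|\le\sum_{j>k}|\psi_j(x)|+\sum_{j\le k}|\psi_j(x')-\psi_j(x)|\le2\cdot2^{-ck}\,V_k(x).
\]
Lemma~\ref{lem-Y}(c) gives $\sum_{k\le m}V_k(x)\le CLm$ for all $x$ and all large $m$. Thus $\liminf_kV_k(x)\le CL$ at every point simultaneously.

Call a $k$-cell \emph{active} if $|\Phi_k|\le L'2^{-ck}$ on it. This property is determined by $\F_k$. I have shown that, for a suitable non-random $L'$, almost surely every zero lies in infinitely many active cells.

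\paragraph{Active cells produce many zeros.}
Condition on $\F_k$, and rescale an active cell to $0\le u\le\pi/4$. There $2^{ck}\Phi$ is the sum of a known function bounded by $L'$ and an independent stationary Gaussian process $\Psi$. The frequencies of $\Psi$ are $\omega=2^{-k}n\ge2$, with variances comparable to $2^{-k}\omega^{-1-2c}$. So the variance of $\Psi$ lies between two positive constants.

Let $\Delta=|u-u'|$. The sum and the difference of $\Psi(u)$ and $\Psi(u')$ are independent. The frequencies $2\le\omega\le3$ give the sum a variance of at least $1/C$. The frequencies $2/\Delta\le\omega\le4/\Delta$ give the difference a variance of at least $\Delta^{2c}/C$. The joint density is therefore at most $C\Delta^{-c}$.

For $\epsilon\le1$ consider the measure $d\mu_\epsilon=(2\epsilon)^{-1}\mathbf 1(|2^{ck}\Phi|<\epsilon)\,du$. The bounds just found give
\[
\E\int d\mu_\epsilon\ge\frac1C,\qquad
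\E\iint\frac{d\mu_\epsilon(u)\,d\mu_\epsilon(u')}{|u-u'|^s}\le C_s\qquad(0\le s<d).
\]
By the Paley--Zygmund inequality and the case $s=0$, the mass of $\mu_\epsilon$ is at least $1/2C$ with probability at least $2p$. Here $p>0$ is independent of $k$, $\epsilon$ and $s$. The double integral exceeds $C_s/p$ with probability at most $p$.

By Fatou's lemma, with probability at least $p$ both bounds hold along some sequence $\epsilon\to0$. A weak limit is then a non-zero measure on $\Zs$ of finite $s$-energy, and this implies dimension at least $s$~\cite{Kahane}. Let $s\uparrow d$. With conditional probability at least $p$, the zeros in the closed cell have dimension at least $d$.

\paragraph{Probability one.}
Fix an open arc $J$, and let $H$ be the event $\dim_H(\Zs\cap J)\ge d$. Whenever $J$ contains the closure of an active $k$-cell, $\Pb(H\mid\F_k)\ge p$. If $J$ meets $\Zs$, this happens for infinitely many $k$. But $\Pb(H\mid\F_k)$ converges almost surely to the indicator of $H$, by L\'evy's zero-one law. So $H$ occurs. Applying this to all arcs with rational endpoints proves the statement about dimension. It follows that $\Zs$ has no isolated points and contains no interval. If it is not empty, it is a Cantor set.

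A continuous function has only countably many local extreme values. By Lemma~\ref{lem-shift}, zero is almost surely not one of them. Every zero is therefore a limit of points where $\Phi>0$. If only finitely many beads met $J$, every zero in $J$ would be one of their endpoints, and $\Zs\cap J$ would be finite. This is impossible if $J$ meets $\Zs$. The same argument applies to black holes.

\paragraph{Sizes.}
Let $\ell_i$ be the lengths of the beads and black holes, and let $\nu(h)$ be the number with $\ell_i>h$. The box dimension of $\Zs$ is $d$, since it is at least the Hausdorff dimension. For any $\epsilon>0$ and small $h$ this gives $\nu(h)\le h^{-d-\epsilon}$, and hence $\sum_{\ell_i\le h}\ell_i\le Ch^{1-d-\epsilon}$. It also bounds the length of the $h_1$-neighborhood of $\Zs$ from below:
\[
h_1^{1-d+\epsilon}\le\sum_i\min(\ell_i,2h_1)\le2h_1\nu(h)+Ch^{1-d-\epsilon}.
\]
Take $h_1=h^{1-\lambda}$, with $\epsilon$ small compared to $\lambda$. The last term is negligible, so $\nu(h)\ge\frac14h_1^{-d+\epsilon}$. Letting $\lambda\to0$ gives $\nu(h)=h^{-d+o(1)}$. This proves (iii).

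An arc of length $h$ exceeds a Hubble length once $\cosh v>1/h$. The number of beads and black holes that have reached this size after $v$ e-folds is thus $e^{dv+o(v)}$.

\subsection{Critical charge}

Let $c=1$, so that $P_n=\zeta/[4\pi n(n^2-1)]$.

\paragraph{The mean is infinite.}
Here $f$ is arbitrary. The values $\Phi(x)$ and $\Phi(x+h)$ have opposite signs when their difference exceeds their sum in magnitude. The sum and the difference are independent Gaussians. The sum has a density bounded below near zero, and the difference has variance comparable to $h^2\ln(1/h)$. A sign change thus has probability at least $h\sqrt{\ln(1/h)}/C$. On a grid of spacing $h$ the mean number of sign changes is at least $\sqrt{\ln(1/h)}/C$, which is unbounded.

\paragraph{Strategy for finiteness.}
Let $\mathcal B$ be the set of points that are not isolated in their own level set. If $y\notin\Phi(\mathcal B)$, the compact set $\{\Phi=y\}$ is finite. By Lemma~\ref{lem-shift} it suffices to show that $\Phi(\mathcal B)$ almost surely has Lebesgue measure zero. I will cover $\mathcal B$ by cells of two kinds and bound the lengths of their images.

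The slope $D_k(x)=\Phi_k'(x)$ is a random walk. Its steps $\psi_j'(x)$ are independent centered Gaussians, with variances between two positive constants, and $|\psi_j'(x)|\le Y_j(x)$. Define
\begin{equation}
W_k(x)=|D_k(x)|+\sum_{j\le k}2^{j-k}Y_j(x).
\end{equation}
For $|x'-x|\le2^{-k}$, the definition of $Y_j$ and Taylor's theorem give
\begin{gather}
|\Phi_k'(x')|\le2W_k(x),\qquad W_k(x')\le4W_k(x),
\label{eq-W}\\
|\psi_j(x')|\le\sqrt2\cdot2^{-k}\,2^{-(j-k)/2}\,Y_j(x)\qquad(j>k),
\label{eq-short}\\
|\Phi(x')-\Phi(x)-(x'-x)D_k(x)|\le3\cdot2^{-k}\sum_j2^{-|j-k|/2}\,Y_j(x).
\label{eq-taylor}
\end{gather}
Below, $\osc_I$ denotes the maximum minus the minimum on $I$. Thus $\osc_I\Phi$ is the length of $\Phi(I)$.

\paragraph{Step 1: flat cells have a small image.}
Fix $0<\epsilon<1$ and an integer $l$ with $2^{-l/2}\le\epsilon$. Call a $k$-cell $I$ \emph{flat} if $\osc_I\Phi_{k+l}\le\epsilon2^{-k}$. Call it \emph{maximal} if it is flat and lies in no larger flat cell.

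Whether $I$ is maximal is determined by $\F_{k+l}$. The remainder $\Phi-\Phi_{k+l}$ is independent of $\F_{k+l}$, and by Eq.~(\ref{eq-short}) its mean oscillation on $I$ is at most $C\epsilon2^{-k}$. Since maximal cells are disjoint,
\begin{equation}
\E\sum_{I\ \rm maximal}\osc_I\Phi\le C_0\,\epsilon,
\label{eq-flat}
\end{equation}
with $C_0$ independent of $\epsilon$. The constants in the remaining steps may depend on $\epsilon$.

Let $\tau(x)=k+l$, where $k$ is the first index for which $I_k(x)$ is flat. Set $\tau(x)=\infty$ if there is none. The event $\tau(x)\ge j$ is determined by $\F_{j-1}$.

\paragraph{Step 2: the slope is rarely small before a flat cell appears.}
I claim that for every $x$ and every integer $m\ge1$,
\begin{equation}
\sum_k\Pb\big(k<\tau(x),\ W_k(x)\le m\big)\le C^m .
\label{eq-green}
\end{equation}
Put $\lambda=\epsilon/16$, and suppose that $W_k\le m$. Impose the following conditions on the next blocks.
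\begin{enumerate}
\item For $2m$ blocks, $Y_j\le L_1$, and the step $\psi_j'(x)$ lies within $\lambda$ of the point of $[-1,1]$ nearest to $-D_{j-1}$. Afterwards $|D|\le\lambda$, and the sum in $W$ is at most $2L_1+1$.
\item For $m_0$ further blocks, $Y_j\le\lambda/m_0$, where $m_0$ is chosen so that $2^{-m_0}(2L_1+1)\le\lambda$. Afterwards $W_{k'}\le4\lambda$, with $k'=k+2m+m_0$.
\item For $l$ further blocks, $Y_j\le\lambda$.
\end{enumerate}
By Eqs.~(\ref{eq-W}) and (\ref{eq-short}), the oscillation of $\Phi_{k'+l}$ on $I_{k'}(x)$ is then at most $16\lambda\,2^{-k'}$. That cell is flat, so $\tau\le k+M$ with $M=2m+m_0+l$.

Each of the $M$ conditions has conditional probability at least some $p_1>0$, independent of $k$ and $m$. For the first group, the Gaussian step falls in the required interval with probability bounded below, and $L_1$ can be chosen so that $\Pb(Y_j>L_1)$ is less than half of that bound. For the other two groups, use Lemma~\ref{lem-Y}(b). Therefore
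\[
p_1^M\sum_k\Pb(k<\tau,\ W_k\le m)\le\sum_k\Pb(k<\tau\le k+M)\le M,
\]
which proves Eq.~(\ref{eq-green}).

\paragraph{Step 3: at a non-isolated point, single blocks keep competing with the slope.}
Write $\bar Y_j=1+Y_j$. I claim that for every $x\in\mathcal B$ there are infinitely many $j$ with
\begin{equation}
W_{j-1}(x')\le C\bar Y_j(x'),\qquad \osc_{I_j(x)}\Phi\le C2^{-j}\bar Y_j(x')\qquad\text{for all }x'\in I_j(x).
\label{eq-bad}
\end{equation}
For infinitely many $k$, the level set of $x$ has a point at a distance between $2^{-k-1}$ and $2^{-k}$ from $x$. For such $k$, Eq.~(\ref{eq-taylor}) gives
\[
|D_k|\le6\sum_i2^{-|i-k|/2}\,\bar Y_i ,
\]
where everything is evaluated at $x$. Let $j$ be an index $i$ that maximizes $2^{-|i-k|/4}\bar Y_i$. It exists by Lemma~\ref{lem-Y}(c). Then $|D_k|\le C\bar Y_j$, and
\[
\bar Y_i\le2^{|i-j|/4}\,\bar Y_j\ \text{ for all }i,\qquad
\bar Y_i\le2^{-|i-j|/4}\,\bar Y_j\ \text{ for $i$ between $j$ and $k$}.
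\]
The second inequality bounds the steps of the walk between $j$ and $k$, so $|D_j|$ and $|D_{j-1}|$ are at most $C\bar Y_j$. The first bounds the sum in $W_{j-1}$, and also the right hand side of Eq.~(\ref{eq-taylor}) at scale $j$. This gives Eq.~(\ref{eq-bad}) at $x'=x$. Eqs.~(\ref{eq-compare}) and (\ref{eq-W}) extend it to the whole cell. Finally, maximality implies $\bar Y_j\ge2^{|j-k|/4}$. So a given $j$ can serve only finitely many $k$, and the claim follows.

\paragraph{Step 4: summation.}
Call a $j$-cell \emph{bad} if Eq.~(\ref{eq-bad}) holds on it and $\tau\ge j$ at all its points. Then
\[
\sum_{I\ \rm bad}\osc_I\Phi\le C\sum_{j\ge2}\int dx\;\bar Y_j\,\mathbf 1\big(C\bar Y_j\ge W_{j-1}\big)\,\mathbf 1(\tau\ge j).
\]
Now $\bar Y_j$ is independent of $\F_{j-1}$. By Lemma~\ref{lem-Y}(a), the conditional mean of the integrand is at most $C\exp(-W_{j-1}^2/C)\,\mathbf 1(j-1<\tau)$. Sorting the terms by the size of $W_{j-1}$ and using Eq.~(\ref{eq-green}) gives
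\begin{equation}
\E\sum_{I\ \rm bad}\osc_I\Phi\le C\sum_{m\ge1}C^m\,e^{-(m-1)^2/C}<\infty .
\end{equation}
Almost surely, then, the values lying in the images of infinitely many bad cells form a set of measure zero.

By Step 3, a point of $\mathcal B$ lies either in a flat cell or in infinitely many bad cells. The measure of $\Phi(\mathcal B)$ is therefore bounded by the sum in Eq.~(\ref{eq-flat}). Since $\epsilon$ was arbitrary, it vanishes almost surely. This proves (ii) and completes the proof of the theorem.

\subsection{Nonlinear evolution}
\label{sec-nonlinear}

Inside a bead the perturbation eventually becomes large. One should check that this does not undo the bead. Consider the full equations (\ref{eq-eom}) with the functions (\ref{eq-KU}). As in Refs.~\cite{BH,B99}, the constraints are read as fixing the radiation fluxes. Define $\Omega(X)$ by $\Omega'=\sqrt{1-2\kappa K}$. Then Eq.~(\ref{eq-X}) becomes
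\begin{equation}
4\,\partial_+\partial_-\Omega=e^{2\rho}\,\frac{U-\kappa U'}{\sqrt{1-2\kappa K}} .
\label{eq-Omega}
\end{equation}
The function $U-\kappa U'$ is convex and has a zero of positive slope at $X_0$. So the right hand side is positive for all $X>X_0$. It is negative on an interval $X_-<X<X_0$, where $X_-$ is the next zero of $U-\kappa U'$ or of $1-2\kappa K$.

Call a segment of a time slice \emph{expanding} if $X>X_0$ and $\partial_\pm X>0$ on it. As long as $X>X_0$, Eq.~(\ref{eq-Omega}) makes $\partial_+\Omega$ increase with $x^-$, and $\partial_-\Omega$ with $x^+$. In turn, this makes $X$ increase. None of the three inequalities can be the first to fail. They therefore hold throughout the future domain of dependence of the segment, for as long as the solution exists. Likewise a \emph{collapsing} segment, defined by the opposite inequalities, keeps collapsing as long as $X>X_-$.

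Now draw initial data $(\sigma,\dot\sigma)$ at $t=0$ from the Wigner distribution of the vacuum, with any choice of the two longest modes. Suppose that the resulting $\Phi$ has alternating signs at $2m$ points. Discard the modes $n\ge2^{k+1}$, with $k$ so large that these signs are unchanged. On small fixed arcs around the $2m$ points, the linear solution behaves as
\[
\delta X\simeq\frac{f+\Phi_k}{\cos^ct},\qquad
\partial_t\delta X\simeq\frac{c\,(f+\Phi_k)}{\cos^{c+1}t},\qquad
\partial_x\delta X=O(\cos^{-c}t).
\]
On a late enough slice $t=t_1<\pi/2$, the arcs are therefore alternately expanding and collapsing, and each is as many Hubble lengths long as one wishes.

In conformal gauge, Eqs.~(\ref{eq-eom}) are a semilinear wave system for $\rho$ and $X$. On the compact interval $[0,t_1]$ its solution depends smoothly on the amplitude $\sqrt\zeta\propto N^{-1/2}$. For large enough $N$ the strict inequalities thus hold for the nonlinear solution as well.

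Combined with the theorem, this has the following consequence. Let the charge be supercritical and the constant mode absent. For every $m$, the probability that the nonlinear solution has at least $m$ expanding regions, separated by collapsing ones, tends to one as first $N\to\infty$ and then $k\to\infty$.

\section{Discussion: large vs.\ finite $N$}
\label{sec-disc}

The infinite necklace proposed in Ref.~\cite{B99} is realized in the large $N$ theory, exactly for $Q>Q_{\rm C}$. Its fractal dimension rises from $0$ at the critical charge to $1$ at the ultracold point, according to Eqs.~(\ref{eq-c}) and (\ref{eq-a4}). No bead is adjacent to any black hole. In this respect the Penrose diagram differs from every finite chain of Reissner--Nordstr\"om--de~Sitter diagrams.

Although $d$ describes the global structure, it can be measured locally. Ref.~\cite{B99} found that the difference between the two horizon radii decays like $e^{-(1-c)v}$. The dimension is therefore the relaxation rate of a single black hole, in units of the Nariai Hubble rate.

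The theorem applies to every model of the form (\ref{eq-action}) with $1-2\kappa K>0$ and $0<c<2$. This includes spherical reductions from higher dimensions. De~Sitter JT gravity with conformal matter has $K=0$ and linear $U$, so it lies exactly at $c=1$. It produces finitely many beads, with infinite mean. Whether a real black hole proliferates without bound is decided by the sign of $b$, the first correction to the JT potential.

Several things have not been shown. The model keeps only spherically symmetric modes and treats the radiation as conformal, so greybody factors may change the coefficient in Eq.~(\ref{eq-dweak}). The mean $\sqrt{2c/(c-1)}$ refers to $f=0$. Unlike the almost sure statements, it depends on the state of the longest modes. Sec.~\ref{sec-nonlinear} gives only a lower bound on the nonlinear count, and I have taken from earlier work~\cite{B98,B99,NB} that an expanding region approaches de~Sitter space.

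Most importantly, $N$ was sent to infinity before the late time limit. Eq.~(\ref{eq-var}) suggests that this is harmless at fixed supercritical charge. Where new beads form, the typical value of $\delta X/X_0$ stays of order $\mathcal S^{-1/2}$ and does not grow with time. At finite $N$, however, a subcritical black hole might return from the lukewarm state to the Nariai state by an exponentially rare fluctuation. This could round off the transition. Such events are invisible in the $1/N$ expansion, and whether they give a small non-zero dimension below $Q_{\rm C}$ remains open.

\end{document}
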